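# The top homology of the genus 3 Torelli group via the period map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Spiridonov's computation of the integral top homology of the genus 3 Torelli group as an $\mathrm{Sp}(6,\mathbb Z)$-module. We show that the period map is injective on $H_4$, and that its image is twice the fourth homology of the Jacobian locus. The proof is a mod 2 argument with the Gysin sequence of the hyperelliptic divisor.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus 3. Put $\Lambda=H_1(\Sigma;\mathbb Z)$ and $G=\mathrm{Sp}(\Lambda)\cong\mathrm{Sp}(6,\mathbb Z)$. The Torelli group $\mathcal I$ is the kernel of $\mathrm{Mod}(\Sigma)\to G$. Torelli space $T=\mathrm{Teich}(\Sigma)/\mathcal I$ is a complex 6-manifold and a $K(\mathcal I,1)$. The period map $p$ sends $T$, $G$-equivariantly, onto an open subset $J$ of the Siegel space $\mathfrak h_3$.

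Let $\mathcal Z=\mathbb Z^3/\mathbb Z(1,1,1)$, on which $S_3\ltimes \mathrm{SL}(2,\mathbb Z)^3$ acts through the permutation action of $S_3$.

**Theorem.** *The map $p_*\colon H_4(T;\mathbb Z)\to H_4(J;\mathbb Z)$ is injective with image $2H_4(J;\mathbb Z)$. The map $\tfrac12p_*$ gives an isomorphism of $\mathrm{Sp}(6,\mathbb Z)$-modules*
$$H_4(\mathcal I;\mathbb Z)\;\cong\;\mathrm{Ind}^{\mathrm{Sp}(6,\mathbb Z)}_{S_3\ltimes \mathrm{SL}(2,\mathbb Z)^3}\,\mathcal Z .$$

**Previous results.** The use of the period map to study low-genus Torelli groups goes back to Mess and Johnson–Millson [Me]. Hain [H1] computed $H_*(J;\mathbb Z)$. This gives the part of $H_*(\mathcal I;\mathbb Z[\frac12])$ fixed by $-1\in G$, but leaves open the anti-invariant part and the prime 2. Bestvina, Bux and Margalit [BBM] proved that $\mathcal I$ has cohomological dimension 4.

Spiridonov [S1] proved that $H_4(\mathcal I;\mathbb Z)$ is the induced module above, and gave generators and relations. His is the only proof I know of, and it is the one cited in Gaifullin's recent paper [G2]. It computes every term of total degree 4 in the spectral sequence for the action of $\mathcal I$ on the complex of cycles. This requires explicit bases for the homology of cell stabilizers, a case-by-case analysis of three differentials, and two further complexes with their own spectral sequences.

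**What is new.** The proof is new, as is the identification of the isomorphism with half the period map. We compute no spectral sequence differential and no homology group of a cell stabilizer, and the proof uses no result of [S1].

The idea is that $p\colon T\to J$ is a double cover branched along the hyperelliptic locus $D$. We show that $H_4(J\smallsetminus D;\mathbb F_2)=0$. Vanishing mod 2 passes to the unbranched double cover $T\smallsetminus D$. Since top homology is free abelian, this mod 2 information determines $H_4(T;\mathbb Z)$, including the anti-invariant part.

The proof occupies Sections 3–5. Beyond classical facts about curves, it uses the dimension bounds of [BBM] and of Brendle, Childers and Margalit [BCM]. The appendix gives a short proof of the case of [BCM] that we need. Section 6 recovers Spiridonov's generators and relations.

## 2. Background

We write $H_k$ for integral homology and $\overline H_k$ for homology with coefficients in $\mathbb F_2$. An integral class reduces to zero in $\overline H_k$ exactly when it is divisible by 2.

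A *plane* is a rank 2 sublattice $U\subset\Lambda$ on which the intersection form is unimodular. A *splitting* is an unordered triple $\mathcal U=\{U_1,U_2,U_3\}$ of mutually orthogonal planes. The group $G$ acts transitively on splittings, with stabilizer $S_3\ltimes\mathrm{SL}(2,\mathbb Z)^3$.

### The period map

The following facts are classical. See [H1, §§2–3] and [H2], together with [Mu] for theta constants and [ACG] for degenerations.

**(P1)** For a plane $U$, let $R_U\cong\mathfrak h_1\times\mathfrak h_2$ be the locus in $\mathfrak h_3$ where the abelian variety splits according to $\Lambda=U\oplus U^\perp$. These closed submanifolds form a locally finite family. A point lying on more than one of them lies on exactly three, whose planes form a splitting $\mathcal U$. These three meet in $R_{\mathcal U}\cong\mathfrak h_1^3$. We have $J=\mathfrak h_3\smallsetminus R$, where $R=\bigcup_U R_U$.

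**(P2)** The map $p\colon T\to J$ is the quotient by $-1\in G$. The fixed set of $-1$ is the smooth hypersurface $D$ of hyperelliptic curves, which we identify with its image in $J$. Transversally to $D$, the map $p$ is $w\mapsto w^2$.

**(P3)** The hypersurface $D$ is the *disjoint* union of the zero sets in $J$ of the 36 even theta constants. Each component of $D$ has the form $\mathrm{Teich}(\Sigma)^\iota/\Gamma$, where $\iota$ is a hyperelliptic involution and $\Gamma$ is its centralizer in $\mathcal I$. The fixed set $\mathrm{Teich}(\Sigma)^\iota$ is contractible, so this component is a $K(\Gamma,1)$.

**(P4)** The space $T$ is open in the complex manifold $T^c$ of homologically marked stable curves of compact type. The period map extends to a proper $G$-equivariant map $p\colon T^c\to\mathfrak h_3$. Each $c\in T^c$ has arbitrarily small *standard neighbourhoods* $N$, with the following properties.

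- On a curve in $N\cap T$, the vanishing cycles are exactly the simple closed hyperbolic geodesics shorter than a fixed small constant.
- They are disjoint and separating. The complementary pieces carry the same sublattices of $\Lambda$ as the irreducible components of $c$.
- The image of $\pi_1(N\cap T)\to\mathcal I$ is generated by the Dehn twists about the vanishing cycles.

### Gysin maps

For $X=T$ or $J$, the Thom isomorphism gives an exact sequence
$$H_3(D)\longrightarrow H_4(X\smallsetminus D)\longrightarrow H_4(X)\xrightarrow{\ g_X\ }H_2(D). \tag{1}$$
The same holds mod 2, where we write $\bar g_X$. Such a sequence exists for any closed smooth complex hypersurface, and it is natural for inclusions of open subsets.

By (P2), $p$ pulls the Thom class of $D\subset J$ back to twice that of $D\subset T$. Also $p\colon T\to J$ is a proper map of degree 2 between oriented manifolds, so Poincaré duality gives a transfer $p^!\colon H_4(J)\to H_4(T)$. Thus
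$$g_J\circ p_*=2g_T,\qquad p_*\circ p^!=2. \tag{2}$$

### Two dimension bounds

**(G1)** [BBM, Theorem A] We have $\operatorname{cd}\mathcal I=4$.

Hence $H_4(T)$ is free abelian. Indeed, it is a subgroup of the free abelian group $P_4\otimes_{\mathcal I}\mathbb Z$, where $P_*$ is a projective resolution of length 4.

**(G2)** [BCM, §§2 and 4] Let $\iota$ and $\Gamma$ be as in (P3), and let $x\in\Lambda$ be primitive. Then $\Gamma$ acts without rotations on an $\mathbb F_2$-acyclic cell complex $Y_x$, the *complex of symmetric cycles*, and every cell $\sigma$ satisfies
$$\dim\sigma+\operatorname{cd}\Gamma_\sigma\le2 .$$
The points of $Y_x$ are isotopy classes of positively weighted oriented multicurves representing $x$. Suppose that $x=\sum k_i[\alpha_i]$ with $k_i>0$, that the $[\alpha_i]$ are linearly independent, and that all the curves $\alpha_i,\iota\alpha_i$ are pairwise disjoint. Then
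$$\sum\tfrac{k_i}{2}\,(\alpha_i-\iota\alpha_i) \tag{3}$$
is a vertex of $Y_x$. Here a minus sign reverses orientation.

Consider the spectral sequence $E^1_{a,b}=\bigoplus_\sigma\overline H_b(\Gamma_\sigma)\Rightarrow\overline H_{a+b}(\Gamma)$, where $\sigma$ runs over orbits of $a$-cells [Br, VII.7]. By (G2) it vanishes for $a+b>2$, so no nonzero differential enters the position $(0,2)$. As in [BBM, Fact 8.2], we get
$$\overline H_3(\Gamma)=0,\qquad \bigoplus_{v}\overline H_2(\Gamma_v)\hookrightarrow\overline H_2(\Gamma), \tag{4}$$
where $v$ runs over representatives of the orbits of vertices. In particular $\overline H_3(D)=0$. By universal coefficients, $H_2(D)$ has no 2-torsion.

## 3. The homology of the Jacobian locus

For a splitting $\mathcal U$, let $\mathcal Z_{\mathcal U}\cong\mathcal Z$ be the abelian group with generators $e_U$ ($U\in\mathcal U$) and the single relation $\sum e_U=0$.

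A *box* at a point $o\in R_{\mathcal U}$ is a polydisc $B\subset\mathfrak h_3$ in holomorphic coordinates $(t_1,t_2,t_3,f_1,f_2,f_3)$ centred at $o$, such that $B$ meets $R_U$ only for $U\in\mathcal U$, and
$$B\cap R_{U_i}=\{f_j=f_k=0\}\qquad\text{for }\{i,j,k\}=\{1,2,3\}.$$
Arbitrarily small boxes exist: use the entries of the period matrix in a symplectic basis adapted to $\mathcal U$.

The first assertion of the next lemma is due to Hain [H1].

**Lemma 1.** *For $A=\mathbb Z$ or $\mathbb F_2$, there is a $G$-equivariant isomorphism*
$$H_4(J;A)\cong\bigoplus_{\mathcal U}\mathcal Z_{\mathcal U}\otimes A=\mathrm{Ind}^G_{S_3\ltimes\mathrm{SL}(2,\mathbb Z)^3}(\mathcal Z\otimes A).$$
*If $B$ is a box at a point of $R_{\mathcal U}$, then $H_4(B\cap J;A)$ maps isomorphically onto the summand $\mathcal Z_{\mathcal U}\otimes A$.*

*Proof.* Since $\mathfrak h_3$ is a contractible oriented 12-manifold, duality gives
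$$H_4(J;A)\cong H_5(\mathfrak h_3,J;A)\cong H^7_c(R;A).$$
By (P1) there is an exact sequence of sheaves
$$0\to A_R\to\bigoplus_UA_{R_U}\to\bigoplus_{\mathcal U}(\mathcal Z_{\mathcal U}\otimes A)_{R_{\mathcal U}}\to0,$$
where a subscript denotes the constant sheaf on that closed set. Each $R_U$ is an open 8-cell and each $R_{\mathcal U}$ is an open 6-cell. The long exact sequence of compactly supported cohomology therefore gives $\bigoplus_{\mathcal U}\mathcal Z_{\mathcal U}\otimes A\cong H_c^7(R;A)$. This is equivariant because $G$ preserves the complex orientations.

The same computation applies inside $B$ and is compatible with extension by zero. The last assertion follows because $H^6_c(B\cap R_{\mathcal U};A)\to H^6_c(R_{\mathcal U};A)$ is an isomorphism. ∎

## 4. The hyperelliptic locus detects $H_4(J)$ mod 2

Write $\overline{\mathcal Z}_{\mathcal U}=\mathcal Z_{\mathcal U}\otimes\mathbb F_2\subset\overline H_4(J)$.

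**Proposition 2.** *The map $\bar g_J\colon\overline H_4(J)\to\overline H_2(D)$ is injective.*

By Lemma 1, this is the conjunction of the next two lemmas.

**Lemma 3.** *The map $\bar g_J$ is injective on each $\overline{\mathcal Z}_{\mathcal U}$.*

*Proof.* Use a symplectic basis adapted to $\mathcal U$. Then $R_{U_i}=\{\tau_{ij}=\tau_{ik}=0\}$, and $R_{\mathcal U}$ consists of the diagonal period matrices $\tau$. Put $\mathbf e(u)=\exp(\pi\sqrt{-1}\,u)$, and let $a_1=(0,1,1)$, $a_2=(1,0,1)$, $a_3=(1,1,0)$. Consider the three even theta constants
$$f_i(\tau)=\sum_{n\in\mathbb Z^3+a_i/2}\mathbf e\big(n^{\mathsf T}\tau n+n\cdot a_i\big).$$
For $j\ne i$, the function $f_i$ vanishes on $R_{U_j}$, because there the terms cancel in pairs under $n_j\mapsto-n_j$. So at a point $o\in R_{\mathcal U}$ all first partial derivatives of $f_i$ vanish, except
$$\frac{\partial f_i}{\partial\tau_{jk}}=-2\pi\sqrt{-1}\;\vartheta(\tau_{ii})\,\eta(\tau_{jj})^3\,\eta(\tau_{kk})^3\neq0 .$$
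Here $\vartheta(t)=\sum_{n\in\mathbb Z}\mathbf e(n^2t)$ and Dedekind's $\eta$ have no zeros, and we have used Jacobi's identity $\sum_{n\in\mathbb Z+1/2}n\,\mathbf e(n^2t+n)=\sqrt{-1}\,\eta(t)^3$.

Thus the functions $t_i=\tau_{ii}-\tau_{ii}(o)$ and $f_i$ are coordinates at $o$. Near $o$, the inclusion $R_{U_i}\subset\{f_j=f_k=0\}$ is an equality, since both sides are smooth of the same dimension. So a small polydisc $B$ in these coordinates is a box.

Let $D_i=\{f_i=0\}\cap J$. By (P3), the $D_i$ are disjoint, and each is a union of components of $D$. By Lemma 1 and naturality, it suffices to show that both maps
$$\overline H_4(B\cap J)\xrightarrow{\ \text{Gysin}\ }\bigoplus_i\overline H_2(B\cap D_i)\longrightarrow\bigoplus_i\overline H_2(D_i)$$
are injective.

The complement of $\bigcup D_i$ in $B\cap J$ is $B\cap\{f_1f_2f_3\ne0\}\simeq(S^1)^3$, which has $\overline H_4=0$. So the first map is injective. The second is injective because $(f_j,f_k)\colon D_i\to(\mathbb C^*)^2$ is defined on all of $D_i$ and restricts to a homotopy equivalence on $B\cap D_i$. ∎

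The next proof separates splittings by means of a generic class $x$, a device of Gaifullin [G1] that is also used in [S1]. Spiridonov [S2] used $Y_x$ to prove a related independence statement over $\mathbb Z$, for abelian cycles in $H_2(\Gamma)$. We need independence mod 2, and we prove it directly.

**Lemma 4.** *The sum of the subspaces $\bar g_J(\overline{\mathcal Z}_{\mathcal U})\subset\overline H_2(D)$ is direct.*

*Proof.* Fix a finite set of splittings and a component $D_0=\mathrm{Teich}(\Sigma)^\iota/\Gamma$ of $D$. It suffices to show that the projections of the corresponding subspaces to $\overline H_2(D_0)=\overline H_2(\Gamma)$ are independent.

*Step 1: separating the splittings.* For $x\in\Lambda$ and a plane $U$, let $x_U$ be the orthogonal projection of $x$ to $U$. Choose a primitive $x$ such that the vectors $x_U$, for the finitely many planes in our splittings, are nonzero and pairwise distinct. This only requires $x$ to avoid finitely many proper subspaces. The sets $X_{\mathcal U}=\{x_U:U\in\mathcal U\}$ are then pairwise distinct.

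Given a weighted multicurve, let $w(a)$ be the total weight of its curves of class $a\in\Lambda$. Call the set $\{w(a)a: w(a)\neq0\}$ its *type*. The type is constant on $\Gamma$-orbits. Let $W_{\mathcal U}\subset\overline H_2(\Gamma)$ be the sum of the images of $\overline H_2(\Gamma_v)$ over the vertices $v$ of $Y_x$ of type $X_{\mathcal U}$. By (4), the subspaces $W_{\mathcal U}$ are independent.

By Lemma 1 and naturality, $\bar g_J(\overline{\mathcal Z}_{\mathcal U})$ lies in the image of $\overline H_2(B\cap D)$ for every box $B$ at a point $o\in R_{\mathcal U}$. So it remains to show that $\overline H_2(B\cap D_0)$ maps into $W_{\mathcal U}$ when $B$ is small.

*Step 2: choosing $B$.* A point of $T^c$ over $o$ consists of three elliptic curves $E_1,E_2,E_3$, determined by $o$, with $H_1(E_i)=U_i$. Either they are all attached to one rational curve, which gives a single point of $T^c$, or they form a chain. A chain with middle component $E_i$ is determined by the difference $y\in E_i$ of its two nodes, and $-1\in G$ changes $y$ to $-y$. Hence the fixed set $F\subset T^c$ of $-1$ has only finitely many points over $o$.

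Choose disjoint open standard neighbourhoods of these points. The part of $F$ outside them has closed image in $\mathfrak h_3$, by properness, and this image misses $o$. Choose $B$ disjoint from this image. Since $D\subset F$, each component $C$ of $B\cap D_0$ then lies in one of the standard neighbourhoods.

*Step 3: $\pi_1(C)$ fixes a vertex of type $X_{\mathcal U}$.* Lift a base point of $C$ to $\mathrm{Teich}(\Sigma)^\iota$. This gives a hyperbolic metric on $\Sigma$ for which $\iota$ is an isometry. Let $\delta$ be the union of the vanishing geodesics. By (P4), $\iota$ preserves $\delta$, and the image of $\pi_1(C)$ in $\Gamma$ consists of multitwists about $\delta$.

The complement of $\delta$ has three pieces of genus one, carrying $U_1,U_2,U_3$. Each is preserved by $\iota$, since $\iota U_i=U_i$. Collapse the boundary circles of the $i$-th piece to points. The result is a torus with an involution acting as $-1$ on homology, so we may identify it with $\mathbb R^2/\mathbb Z^2$ with the involution $z\mapsto-z$.

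Choose an oriented straight simple closed curve $\alpha_i$ in this torus with $x_{U_i}=k_i[\alpha_i]$ and $k_i>0$, avoiding the 2-torsion points and the collapsed points. Then $\iota\alpha_i$ is parallel to $\alpha_i$ and disjoint from it. Formula (3) now defines a vertex $v$ of type $X_{\mathcal U}$. Its support misses $\delta$, so the image of $\pi_1(C)$ fixes $v$.

The inclusion $C\to D_0$ therefore lifts to $\mathrm{Teich}(\Sigma)^\iota/\Gamma_v$, which is a $K(\Gamma_v,1)$. Thus $\overline H_2(C)$ maps into $W_{\mathcal U}$, as required. ∎

## 5. Proof of the Theorem

We have $\overline H_3(D)=0$, and $\bar g_J$ is injective. So sequence (1) mod 2 gives
$$\overline H_4(J\smallsetminus D)=0 .$$
The unbranched double cover $T\smallsetminus D\to J\smallsetminus D$ has the exact transfer sequence
$$\overline H_4(J\smallsetminus D)\to\overline H_4(T\smallsetminus D)\to\overline H_4(J\smallsetminus D).$$
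Hence $\overline H_4(T\smallsetminus D)=0$, and by (1) *the map $\bar g_T$ is also injective*.

**The image of $p_*$.** Let $z\in H_4(T)$. By (2), the class $g_J(p_*z)=2g_T(z)$ vanishes mod 2. Since $\bar g_J$ is injective, $p_*z\in2H_4(J)$. As $p_*p^!=2$, the image of $p_*$ is exactly $2H_4(J)$.

**The kernel of $p_*$.** Suppose that $p_*z=0$. Then $2g_T(z)=0$ by (2). Since $H_2(D)$ has no 2-torsion, $g_T(z)=0$. Since $\bar g_T$ is injective, $z=2z'$ for some $z'\in H_4(T)$. The group $H_4(J)$ is torsion-free by Lemma 1, so $p_*z'=0$. Thus $\ker p_*=2\ker p_*$. But $\ker p_*$ is free abelian by (G1), so it is zero.

Therefore $\frac12p_*\colon H_4(T)\to H_4(J)$ is a well-defined $G$-equivariant isomorphism, with inverse $p^!$. Lemma 1 identifies its target with the induced module. ∎

In particular, the hyperelliptic involution acts trivially on $H_4(\mathcal I)$, because $-1$ acts trivially on $J$.

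## 6. Generators and relations

The Theorem gives a presentation of $H_4(\mathcal I)$, with three generators $p^!e_U$ and one relation for each splitting. We check that this is the presentation in [S1].

Let $(U_1,U_2,U_3)$ be an ordered splitting. Take disjoint separating curves $\gamma$ and $\delta$ cutting off tori that carry $U_1$ and $U_3$. Capping off the genus 2 side of $\gamma$ maps the stabilizer $\mathcal I_\gamma$ onto the genus 2 Torelli group. Let $K\subset\mathcal I_\gamma$ be the preimage of the cyclic group generated by the Dehn twist $T_\delta$. It has a normal series with quotients $\langle T_\gamma\rangle$, a genus 2 surface group, and $\langle T_\delta\rangle$, and $H_4(K)\cong\mathbb Z$. Spiridonov's class $s(U_1,U_2,U_3)\in H_4(\mathcal I)$ is the image of the fundamental class of $K$.

**Corollary 5.** *Up to one overall sign, $s(U_1,U_2,U_3)=p^!e_{U_1}$, where $e_{U_1}\in\mathcal Z_{\{U_1,U_2,U_3\}}$. So these classes generate $H_4(\mathcal I)$, and a complete set of relations is*
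$$s(U_1,U_2,U_3)=s(U_1,U_3,U_2),$$
$$s(U_1,U_2,U_3)+s(U_2,U_3,U_1)+s(U_3,U_1,U_2)=0 .$$

*Proof.* In a box, let $\ell=\{t=0,\ |f_1|=r,\ f_2=f_3=0\}$, a small loop in $R_{U_1}$ around $R_{\mathcal U}$. The connecting map in Lemma 1 takes $e_{U_1}$ to the Poincaré dual of $\ell$ in the smooth part of $R$, up to sign. So $\pm e_{U_1}$ is represented by the tube
$$\{t=0,\ |f_1|=r,\ |f_2|^2+|f_3|^2=\varepsilon^2\}\cong S^1\times S^3$$
for any small $\varepsilon>0$.

The preimage $P=p^{-1}(\ell)\subset T^c$ parametrizes a fixed elliptic curve attached at a variable point to a smooth genus 2 curve. That curve varies over $\ell$ with monodromy $T_\delta^{\pm1}$. Let $N$ be a tubular neighbourhood of $P$. Loops in $N\cap T$ preserve the vanishing cycle $\gamma$ and act on the capped genus 2 side by powers of $T_\delta$. So $\pi_1(N\cap T)$ maps into $K$.

By properness, the preimage of the tube lies in $N\cap T$ for small $\varepsilon$. Hence $p^!e_{U_1}=m\cdot s(U_1,U_2,U_3)$ for some integer $m$. By the Theorem, $p^!e_{U_1}$ belongs to a basis of $H_4(\mathcal I)$, so $m=\pm1$. The sign is the same for all ordered splittings, since both families are $G$-equivariant and $G$ acts transitively. ∎

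## Appendix. A proof of (G2)

For completeness, we derive (G2) from the contractibility of the complex of cycles and Mess's theorem that the genus 2 Torelli group is free [Me]. The stabilizer estimates are the genus 3 case of the argument in [BCM]. See [FM] for the Birman exact sequence and the Birman–Hilden theorem.

The complex of cycles $\mathcal B_x$ consists of the weighted oriented multicurves $\sum k_i\gamma_i$, with $k_i>0$, that represent $x$ and for which no nontrivial nonnegative combination of the $[\gamma_i]$ is zero. Those with support $M$ form the interior of a polytope $P_M$ of dimension $|\pi_0(\Sigma\smallsetminus M)|-1$. The complex $\mathcal B_x$ is finite-dimensional and contractible ([BBM, Theorem E]; see also [HM]).

Let $Y_x$ be the fixed set of the involution $c\mapsto-\iota c$ of $\mathcal B_x$. It is $\mathbb F_2$-acyclic by Smith's theorem [Br, VII.10]. Its cells $\sigma$ are the fixed sets of the invariant polytopes $P_M$. The cycle (3) is the only fixed point of its polytope, so it is a vertex.

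By Ivanov's theorem [I], an element of $\mathcal I$ preserving $M$ preserves each component of $M$. It also preserves their orientations, since their homology classes are nonzero. So the action is without rotations. To prove the dimension bound, realize $M$ by geodesics in an $\iota$-invariant hyperbolic metric.

*Case 1: some curve $\gamma\subset M$ is not preserved by $\iota$.* Then $\gamma$ and $\iota\gamma$ cut $\Sigma$ into two twice-punctured tori $\Sigma'$ and $\Sigma''$. A multitwist $T_\gamma^aT_{\iota\gamma}^b$ commutes with $\iota$ only if $a=b$, and lies in $\mathcal I$ only if $a=-b$. So $\Gamma_\sigma$ embeds in $\mathrm{PMod}(\Sigma')\times\mathrm{PMod}(\Sigma'')$. Its image in each factor acts trivially on the homology of that subsurface, and so is free by the Birman exact sequence.

The multicurve $M$ disconnects $\Sigma'$ only if it contains two curves $\beta_1,\beta_2$ cutting $\Sigma'$ into pairs of pants. The image of $\Gamma_\sigma$ in $\mathrm{PMod}(\Sigma')$ then consists of elements $T_{\beta_1}^aT_{\beta_2}^b$. These are trivial, because $[\beta_1],[\beta_2]$ are independent and some curve in $\Sigma'$ crosses each $\beta_i$ once. The same applies to $\Sigma''$.

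So if $M$ disconnects exactly $k$ of the two tori, then $\operatorname{cd}\Gamma_\sigma\le2-k$. Also $\dim P_M=k+1$, and the involution acts nontrivially on $P_M$, as it exchanges the weights of two homologous curves. Hence $\dim\sigma\le k$.

In the remaining cases $\iota$ preserves each curve of $M$, reversing its orientation. The curves then cover disjoint arcs joining pairs of the eight branch points in the sphere $\Sigma/\iota$. So there are at most four of them.

*Case 2: four arcs.* Here $\Sigma\smallsetminus M$ consists of two four-punctured spheres exchanged by $\iota$, so $\dim\sigma\le1$. An element of $\Gamma_\sigma$ that is trivial on one sphere is trivial on both, and hence is a multitwist about $M$. Any two curves of $M$ have independent classes, and are crossed once each by a curve missing the other two. So this multitwist is trivial. Thus $\Gamma_\sigma$ embeds in the pure mapping class group of a four-punctured sphere, which is free.

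*Case 3: at most three arcs.* Here $\Sigma\smallsetminus M$ is connected, so $\sigma$ is a vertex. Choose a curve $\gamma\subset M$. By the Birman–Hilden theorem, $\Gamma_\sigma$ embeds in the mapping class group of the sphere with eight marked points.

Collapse the arc under $\gamma$ to a single marked point. The resulting homomorphism is still injective on $\Gamma_\sigma$, since no nontrivial $T_\gamma^a\iota^b$ lies in $\mathcal I$. Now forget this marked point. The kernel is free, by the Birman exact sequence. The image lies in the isomorphic image of the Torelli group of the genus 2 surface obtained by surgery along $\gamma$, and so is free by Mess's theorem. Thus $\operatorname{cd}\Gamma_\sigma\le2$. ∎

## References

[ACG] E. Arbarello, M. Cornalba, P. Griffiths, *Geometry of Algebraic Curves II*, Springer, 2011.

[BBM] M. Bestvina, K.-U. Bux, D. Margalit, The dimension of the Torelli group, *J. Amer. Math. Soc.* 23 (2010); arXiv:0709.0287.

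[BCM] T. Brendle, L. Childers, D. Margalit, Cohomology of the hyperelliptic Torelli group, *Israel J. Math.* 195 (2013); arXiv:1110.0448.

[Br] K. S. Brown, *Cohomology of Groups*, Springer, 1982.

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[G1] A. A. Gaifullin, On the top homology group of Johnson kernel, arXiv:1903.03864.

[G2] A. A. Gaifullin, Finite generation of the second homology group of the genus three Torelli group, arXiv:2611.20353.

[H1] R. Hain, The rational cohomology ring of the moduli space of abelian 3-folds, *Math. Res. Lett.* 9 (2002); arXiv:math/0203057.

[H2] R. Hain, Finiteness and Torelli spaces, in *Problems on Mapping Class Groups and Related Topics*, Amer. Math. Soc., 2006; arXiv:math/0508541.

[HM] A. Hatcher, D. Margalit, Generating the Torelli group, *Enseign. Math.* 58 (2012); arXiv:1110.0876.

[I] N. V. Ivanov, *Subgroups of Teichmüller Modular Groups*, Amer. Math. Soc., 1992.

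[Me] G. Mess, The Torelli groups for genus 2 and 3 surfaces, *Topology* 31 (1992), 775–790.

[Mu] D. Mumford, *Tata Lectures on Theta I, II*, Birkhäuser, 1983, 1984.

[S1] I. A. Spiridonov, The top homology group of the genus 3 Torelli group, arXiv:2208.10326.

[S2] I. A. Spiridonov, On the second homology of the genus 3 hyperelliptic Torelli group, arXiv:2601.12605.
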